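\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,hyperref}

\title{Eight conveyor belts suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
Abellanas asked whether every set of $n$ disjoint unit disks has a conveyor belt, a taut simple closed curve touching all of the disks. Baird et al.\ found such belts when the disks form a single monotone sequence. We go beyond that case in three ways:
\begin{enumerate}
\item For every set of disjoint unit disks, eight taut simple closed curves together touch all of the disks.
\item If the centers are at least $K>8$ apart, one curve touches a fraction $K/(K+12)$ of the disks. It can touch all of them once $K\ge C\sqrt{n\log n}$.
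\item A conveyor belt exists if the disks form any number of shallow rows more than six units apart, or if the $x$-coordinates of their centers differ by more than one unit.
\end{enumerate}
Abellanas' question itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

Fix finitely many pairwise disjoint closed disks in the plane. A \emph{belt} is a continuously differentiable simple closed curve that is made of arcs of their boundaries and bitangent segments, and that avoids the interiors of all the disks. It is a \emph{conveyor belt} if it touches every disk. The question whether unit disks always have a conveyor belt goes back to Abellanas in 2001~\cite{Abe}.

For unequal radii the answer is no, by an example of Tejel and Garc\'ia (see~\cite{DDP}). O'Rourke~\cite{ORo} studied a relaxation in which the curve need not be simple. The closest earlier work is that of Baird et al.~\cite{Baird}. They proved that the problem is NP-complete for arbitrary radii, and they constructed conveyor belts, in linear time after sorting, for \emph{monotonically separated} sequences of unit disks. Their two principal examples are centers that are monotone in both coordinates, and centers whose $x$-coordinates differ by at least $2$. We know of no later progress on existence. In particular, it does not seem to have been known that some belt always touches a constant fraction of the disks.

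We prove the following results for $n$ disjoint unit disks.
\begin{enumerate}
\item Eight belts, which may cross one another, always suffice to touch every disk. Hence one belt touches at least $n/8$ disks (Theorem~\ref{thm:eight}).
\item If the centers are at least $K>8$ apart, one belt touches at least $nK/(K+12)$ disks. Two belts touch them all if $K>12$, and one does if $K\ge C\sqrt{n\log n}$, for an absolute constant $C$ (Theorem~\ref{thm:separated}).
\item There is a conveyor belt whenever the centers split into horizontal rows more than $6$ apart, with all slopes within a row below $30^\circ$. The number of rows is arbitrary (Theorem~\ref{thm:rows}).
\item There is a conveyor belt whenever the $x$-coordinates of the centers differ by more than $1$ (Theorem~\ref{thm:strip}). This covers both principal examples of~\cite{Baird}, the first after a rotation by $45^\circ$.
\end{enumerate}
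We do not settle Abellanas' question, even when the centers are a large constant distance apart.

Two ideas come from~\cite{Baird}: orienting the disks by the turns of a polygon through their centers, and letting one strand follow a convex hull while another weaves through the disks that it misses. The shifted strips of Section~\ref{sec:general} follow Hochbaum and Maass~\cite{HM}. The main new step is to join many weaving strands into one simple curve, in the presence of arbitrary further disks.

\section{Preliminaries}

All disks are closed, disjoint, and of radius $1$. We name a disk by its center, so any two centers are more than $2$ apart. The coordinates of a center $v$ are $x_v,y_v$.

A \emph{skeleton} is a simple polygon whose vertices are centers. Every center lying on it counts as a vertex. Centers inside it and convex vertices are \emph{red}; centers outside it and reflex vertices are \emph{blue}. A straight vertex may be given either color. The \emph{red side} of an edge is the side facing the interior. We also allow, as a skeleton, a segment traversed twice with all its vertices red.

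Consider an edge $ab$, in coordinates with $a=(0,0)$, $b=(d,0)$, and red side $y>0$. Its \emph{obstacles} are $a$, $b$, and the centers with $0<x<d$ and $0<|y|\le2$. We regard $a$ and $b$ as lying on the side of their color. The \emph{string} of $ab$ is the shortest graph over $[0,d]$ that passes below the red-side disks and above the blue-side disks. It starts at $(0,-1)$ if $a$ is red and at $(0,1)$ if $a$ is blue, and ends likewise at $(d,\mp1)$. The string exists because, of two disjoint unit disks meeting a vertical line, the one with the higher center meets it higher. It lies in $[0,d]\times[-1,1]$, which no other disk meets, and it is horizontal at both ends.

Joining consecutive strings by arcs around the vertices gives the \emph{wrap} of the skeleton. This closed curve touches every vertex and has all the properties of a belt except perhaps simplicity. A \emph{contact} occurs when a string touches the disk of an obstacle $v$ other than its own ends. The contact is \emph{proper} if $v$ lies on the side of its color. Its \emph{perpendicular} is the segment from $v$ to the nearest point of the edge, and has length at most $2$.

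The \emph{track} of a string on a given side is the parallel curve at distance $1$ on that side. It has corners at the touched centers of that side, and it follows arcs of radius $2$ around the touched centers of the other side. Its direction is always within $90^\circ$ of that of the edge. Along a path of edges the tracks join up, with an arc of radius $2$ around each vertex that lies on the other side.

\begin{lemma}\label{lem:string}
The following hold, also with the colors or the two ends exchanged.
\begin{enumerate}[(i)]
\item A linear function increasing toward the red side attains its maximum over the string at an end of the string or on a blue-side disk.
\item If the string has a contact with $v$ on the same side as $a$, then $\angle vab<60^\circ$.
\item No center lies strictly between an edge and its track.
\end{enumerate}
\end{lemma}

\begin{proof}
The string is convex except along blue-side disks, which gives (i). For (ii), let $a$ be red and take the line through $a$ at angle $30^\circ$. The ends of the string and all blue-side disks lie below it, so the string does too. A disk with $60^\circ\le\angle vab<90^\circ$ on the red side lies above it. For (iii), a red-side center strictly below the red track would have a point of its disk strictly below the string.
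\end{proof}

\begin{lemma}\label{lem:simple}
If all contacts are proper, the wrap is a belt.
\end{lemma}

\begin{proof}
We use the standard fact that pulling a simple curve tight creates no crossings; compare~\cite{HS}. Let $F$ be the plane minus the open disks. Its universal cover is CAT(0)~\cite{ABB,BH}. So two complete geodesics in the cover meet in a connected set, and their distance grows without bound after they part.

The wrap is a closed local geodesic in $F$, homotopic to a simple closed curve $\Gamma$ that separates the red disks from the blue ones. Lifts of $\Gamma$ are disjoint, and each stays within bounded distance of a lift of the wrap. Hence lifts of the wrap do not cross, and the colors of their sides alternate as we pass from one to the next.

If the wrap is not simple, two lifts touch. They are straight away from the disks, so they share a point on the boundary of a disk $v$. The lifts through this point are nested. The one nearest to $v$ has the color of $v$ on the side facing $v$. The second has the opposite color on that side, and so makes an improper contact.
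\end{proof}

\begin{lemma}\label{lem:cone}
Suppose the edge directions of a subpath of a skeleton lie in a closed arc of $120^\circ$. Then the perpendicular of a contact made by one of these edges meets the subpath only at its foot. This remains true if the subpath is prolonged by a ray with direction in that arc, at an end whose color agrees with the turn so created.
\end{lemma}

\begin{proof}
Let the arc be $[-60^\circ,60^\circ]$, and let the edge $ab$ have direction $\theta$. By symmetry, suppose that the contact is with a center $v$ above $ab$, and that its perpendicular, with foot $f$, contains a point $p$ of the subpath that precedes $a$.

The direction from $a$ to $p$ is at least $120^\circ$ and less than $\theta+90^\circ$. So $\theta>30^\circ$ and $\angle vab\ge\angle pab\ge60^\circ$. By Lemma~\ref{lem:string}(ii), $a$ lies on the side opposite to $v$. The previous edge $a'a$ therefore has direction in $[\theta,60^\circ]$. It projects behind $a$, so $p$ precedes $a'$. (If that edge is the added ray, this is already impossible.)

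Let $w$ be the unit vector in direction $30^\circ$. Since $p$ precedes $a'$, we have $\langle p-a',w\rangle\le0$. But $\langle a-a',w\rangle>\sqrt3$, $\langle f-a,w\rangle>0$, and $\langle p-f,w\rangle\ge2\cos(\theta+60^\circ)\ge-1$. These add up to a contradiction.
\end{proof}

\section{Disks in One Strip}

\begin{theorem}\label{thm:strip}
Let $\Sigma$ be a closed horizontal strip or the whole plane. If the $x$-coordinates of the centers in $\Sigma$ differ pairwise by more than $1$, some belt touches every disk centered in $\Sigma$. The hypothesis always holds if $\Sigma$ has width at most $\sqrt3$.
\end{theorem}

\begin{proof}
After a slight rotation, no two centers share a coordinate. Call a center \emph{high}, \emph{core}, or \emph{low} according as it is above, in, or below $\Sigma$. Let $S$ consist of the high and core centers; we may assume $|S|\ge2$. The skeleton consists of the upper hull of $S$ and a \emph{lower chain} with the same ends. The chain is the shortest $x$-monotone path that visits all core centers not on the upper hull and passes weakly below the rest of $S$. Color straight vertices red.

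The edges of the upper hull have red ends and no blue-side obstacles, so they make no contacts. High vertices of the chain occur only before the first, or after the last, of the core centers that it must visit. These two portions are convex and have $S$ above them. It follows that no center of $S$ is an obstacle below a chain edge with a high end.

Suppose a chain edge $ab$ makes an improper contact with $v$. A low center is blue, and cannot be an obstacle above $ab$. A high center is red, and could be an obstacle below $ab$ only if an end were high. A core center in the $x$-range of $ab$ is on the upper hull, hence red and above $ab$. So $v$ is a core center outside that range. By reflection, let $ab$ descend from left to right.

Suppose first that $v$ is above $ab$. Then $v$ is a blue vertex of the chain, to the right of $b$ and higher than $b$, and $b$ is core. If $b$ is blue, the next vertex is lower than $b$, so it is a core center between $b$ and $v$. Then $x_v>x_b+2$, too far for a contact. If $b$ is red, Lemma~\ref{lem:string}(ii) shows that $ab$ is steeper than $30^\circ$. Every obstacle below $ab$ then has $x<x_b-1$. For a core center this is the hypothesis, and a low center is seen from $b$ in a direction between $180^\circ$ and $240^\circ$. By Lemma~\ref{lem:string}(i) the string stays in $x\le x_b$, so it misses the disk $v$.

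Suppose instead that $v$ is below $ab$. Then $v$ is to the left of $a$ and lower than $a$, and $a$ is core. If $a$ is blue, the last argument, turned through $180^\circ$, confines the string to $x\ge x_a$. If $a$ is red, the preceding vertex is higher than $a$. Since $v$ is weakly above the chain, it lies to the left of that vertex. If the vertex is core, then $x_v<x_a-2$. If it is high, the chain is convex and descending all the way to $a$, so $v$ cannot be lower than $a$.

All contacts are therefore proper, and Lemma~\ref{lem:simple} applies.
\end{proof}

\section{Stacked Rows}\label{sec:rows}

\begin{definition}
A \emph{row} is the nonempty set of all centers in some horizontal strip, provided that any two of them span a line at an angle of less than $30^\circ$ to the horizontal. The \emph{strip of} the row is the smallest closed horizontal strip containing it. A \emph{stack} is a family of rows such that centers in different rows differ in height by more than $6$. Some centers may belong to no row of the stack.
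\end{definition}

Two centers in a row differ in $x$-coordinate by more than $\sqrt3$.

\begin{theorem}\label{thm:rows}
If the rows of a stack contain all the centers, there is a conveyor belt.
\end{theorem}

We will also need a version that tolerates disks between the rows. Assume for this section that no two centers share a coordinate, which for Theorem~\ref{thm:rows} is arranged by a slight rotation. Assume also that the centers are not collinear, since otherwise the convex hull of the disks gives a conveyor belt.

Let $T$, $L$, and $B$ be the highest, leftmost, and lowest centers. The \emph{rim} is the left boundary of the convex hull of the centers. It consists of the \emph{upper rim} from $L$ to $T$ and the \emph{lower rim} from $L$ to $B$. By convexity,
\begin{equation}\label{eq:rim}
\text{a center higher than a point of the upper rim lies to the right of that point,}
\end{equation}
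and symmetrically for the lower rim.

At most one row has its strip within distance $2$ of $L$. If there is one, call it \emph{special}. Let $h^+$ and $h^-$ be the rightmost centers of the upper and lower rim within distance $2$ of its strip. The \emph{cap} consists of the non-rim centers of the special row that lie to the left of both $h^+$ and $h^-$. If no row is special, the cap is empty.

\begin{proposition}\label{prop:rows}
For every stack, some belt touches all disks of all rows, except perhaps those of the cap.
\end{proposition}

\subsection*{The construction}
The skeleton will consist of the rim and a \emph{path} from $B$ to $T$ that climbs through the rows. Rim centers are red. Call a center of a row \emph{free} if it is in neither the rim nor the cap, and ignore rows without free centers. If no row remains, take the right boundary of the convex hull as the path; then there are no contacts.

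By reflection, assume that $h^-$ is not to the right of $h^+$. The special row and the rows above $L$ are \emph{upper} rows, and the others are \emph{lower} rows. We describe upper rows only. Lower rows are treated identically after reflecting in a horizontal line and reversing the path. For an upper row,
\begin{equation}\label{eq:lower}
\begin{gathered}
\text{a center of the lower rim is more than $2$ below the strip, unless}\\
\text{the row is special and that center is $h^-$ or lies to the left of $h^-$.}
\end{gathered}
\end{equation}

Let $a$ be a center below height $c$, and $b$ a center above it. The \emph{connector} from $a$ to $b$ at level $c$ is the shortest $x$-monotone path between them that passes weakly above the non-rim centers below $c$ and weakly below the non-rim centers above $c$. We allow $c=-\infty$ if $a=B$, and $c=\infty$ if $b=T$. A connector is concave at its vertices below $c$ and convex at those above. It therefore rises throughout. On all such shortest paths, straight vertices are colored according to the prescribed side.

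Each upper row gets an \emph{entry} $s$ and a \emph{target} $b$, chosen from the top down. The target is the entry of the next row up, or $T$ for the top row. If the leftmost free center lies to the left of $b$, it is the entry and the row is \emph{rightward}. Otherwise the rightmost free center is the entry and the row is \emph{leftward}.

The entry of the lowest upper row is joined to the entry of the highest lower row by a connector, at a level more than $2$ from both strips. If one of these two rows does not exist, we use $B$ or $T$ instead, at level $\mp\infty$. The path passes through each upper row in three parts.

\begin{enumerate}
\item It arrives at $s$ along a connector $P$ from a center $a$. We say that $P$ \emph{turns} if its horizontal direction is opposite to that of the row. The \emph{exit} $t$ is the free center farthest from $s$ that is not touched by a turning $P$, or $s$ if there is no other. Here a connector \emph{touches} its inner vertices and the centers with which its strings have contacts.

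\item It leaves along a connector $Q$ ending at $b$. The level $c$ of $Q$ is just over $4$ above the strip, and so more than $2$ below the next row; if $b=T$ then $c=\infty$. If $b$ lies beyond $t$ in the direction of the row, $Q$ starts at $t$. Otherwise the row is rightward, $x_s<x_b<x_t$, and we say that $Q$ \emph{turns}. In that case $Q$ starts at the rightmost center $z$ among $t$ and the centers above the strip and below $c$. If $z\ne t$, we first join $t$ to $z$ by a \emph{bridge}, a connector at a level just above the strip.

\item In between, it follows the \emph{weaver} $W$. This is the shortest $x$-monotone path from $s$ to $t$ that passes weakly above the free centers touched by a turning $P$, weakly below those touched by a turning $Q$, and through all other free centers between $s$ and $t$.
\end{enumerate}

By \eqref{eq:rim} the whole path lies in $x\ge x_{h^-}$, so the cap is red.

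The definition refers to strings, which depend on the colors of their ends, so we check that it is not circular. At an end where a connector turns, the color is known in advance: $s$ lies on the upper side of a turning $P$, and $z$ on the lower side of a turning $Q$. At any other end, the color is known once the weaver of that row and its two connectors are known as polygonal paths. That weaver does not depend on the strings of the connector in question.

We therefore make two passes. Going upward, suppose we know $P$, and know its strings if it turns. This determines $t$ and $Q$. If $Q$ turns at the next row, we need its strings. The color at its lower end is known if it also turns at the present row; otherwise we can build $W$ at once and learn that color. Going downward, the color at the upper end of $Q$ is known from the row above. This gives the strings of $Q$ if it turns, and then $W$. Finally, if the connector between the upper and lower rows turns at only one end, we treat the rows at its other end first.

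\subsection*{Turning connectors}
For a turning $P$, let $C_P$ be the intersection of the closed upper half-planes of those edges of $P$ that end above its level. We state the next lemma for a rightward row. Its mirror image holds for a leftward row.

\begin{lemma}\label{lem:entry}
Suppose that $P$ turns.
\begin{enumerate}[(a)]
\item $C_P$ contains every center that is to the right of $s$ and not more than $2$ below the strip.
\item Let $v$ be a center in or above the strip that $P$ touches on its upper side. Then $v$ is lower than $s$, and lower than every center of the row between $s$ and $v$.
\item With $v$ as in (b), let $u$ be a center of the row that is to the right of $s$ and lower than $v$. Let $\varphi=\alpha x+\beta y$ with $\alpha>0$ and $\beta\ge0$. If $\varphi(u)\le\varphi(v)$, then $\varphi(v)<\varphi(s)+2\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges defining $C_P$ form a convex path that rises to the left. So $C_P$ contains every point that is to the right of $s$, above the level of $P$, and not below $P$. The centers in (a) are not below $P$. For non-rim centers this is the definition of a connector, and the upper rim lies above every chord. By \eqref{eq:lower} and \eqref{eq:rim}, the lower rim centers in question lie outside the open $x$-range of $P$. This proves (a).

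Let $\tau$ be the upper track of $P$. It ends at $s$. By (a), each of its arcs is centered either more than $2$ below the strip or to the left of $s$. Arcs of the first kind lie below the strip.

The track never heads due south or due east. So an interior leftmost point of $\tau$ is a corner at a center on the upper side of $P$, and all such centers are to the right of $s$. Thus $\tau$ stays in $x\ge x_s$. Likewise an interior local maximum of height is the top of an arc, and this cannot be an arc centered to the left of $s$. The track starts below the strip or rises from $B$. Hence, once it reaches the strip, it rises all the way to $s$. It passes through $v$, so $v$ is lower than $s$.

For (c), consider the part of $\tau$ from height $y_u$ to $s$. By (a) and Lemma~\ref{lem:string}(iii), its first point is at or to the left of $u$, and so has $\varphi\le\varphi(v)$. The last point of this part at which $\varphi$ is largest is therefore not its first point. It is not a corner either, since $\tau$ rises and its corners turn clockwise. So it is $s$, or it lies on an arc centered to the left of $s$. In both cases it has $x<x_s+2$ and $y\le y_s$, which proves (c).

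Finally, if a center $u$ of the row between $s$ and $v$ were lower than $v$, then (c) with $\varphi=x$ would give $x_v<x_s+2$. But $x_v>x_s+2\sqrt3$.
\end{proof}

In particular, all free centers beyond the exit are lower than the exit. So the bridge is convex.

For a turning $Q$, let $C_Q$ be the intersection of the closed lower half-planes of those edges of $Q$ that start below $c$.

\begin{lemma}\label{lem:exit}
Suppose that $Q$ turns.
\begin{enumerate}[(a)]
\item $C_Q$ contains every center that is below $c$ and to the left of $z$.
\item Let $v$ be a center that $Q$ touches on its lower side. Either $v$ is above the strip, or $z=t$ and $v$ belongs to the row. In the latter case $v$ is higher than every center of the row to its right, up to and including $t$.
\item $Q$ does not touch $s$, and no free center is touched by both $Q$ and a turning $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
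Part (a) follows as in Lemma~\ref{lem:entry}. Here the upper rim centers below $c$ lie at or to the left of $b$ by \eqref{eq:rim}, and the lower rim lies below every chord.

An obstacle on the upper side of $Q$ is higher than $z$. If it were below $c$, it would lie to the right of $z$ by (a). The choice of $z$ excludes such a center above the strip. In the strip, the centers to the right of $t$ are free, and they are lower than $t$. So all upper obstacles are above $c$.

Hence the lower track of $Q$ begins with a concave polygonal path $\lambda$ through centers, starting at $z$. If $b=T$, then $\lambda$ is the whole track and ends at $T$. Otherwise $\lambda$ ends within distance $2$ of a center $Y$ above $c$ with $x_Y\ge x_b$, and the rest of the track stays above height $c-2$. This gives the alternative in (b).

Let $v$ belong to the row. Then $\lambda$ rises from $t$ to $v$, and arrives at $v$ from another center of the row, at an elevation $\psi\in(0^\circ,30^\circ)$. Put $\varphi=x\sin\psi+y\cos\psi$. By concavity, $\varphi\le\varphi(v)$ on $\lambda$. By (a) and Lemma~\ref{lem:string}(iii), a center of the row to the left of $t$ is either lower than $t$, or lies at or to the left of $\lambda$. So $\varphi\le\varphi(v)$ on these centers too, which completes (b).

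We claim that
\begin{equation}\label{eq:margin}
\varphi(v)>\varphi(s)+2\sin\psi .
\end{equation}
If $b\ne T$, then $Y$ is to the right of $s$ and more than $4$ higher. So
\[
\varphi(v)\ge\varphi(Y)-2>\varphi(s)+4\cos\psi-2>\varphi(s)+2\sin\psi .
\]
If $b=T$, then $T-s$ has positive coordinates and length more than $2$. So $\varphi(v)\ge\varphi(T)>\varphi(s)+2\sin\psi$.

By \eqref{eq:margin}, $v\ne s$. If $v$ were also touched by a turning $P$, then Lemma~\ref{lem:entry}(c) with $u=t$ would contradict \eqref{eq:margin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
By Lemma~\ref{lem:exit}(c), the requirements on $W$ are consistent. We first check that the skeleton is simple. The weaver lies in $C_P$ if $P$ turns. It could reach $P$ away from $s$ only at a convex bend or at its end $t$, and neither occurs at a center touched by $P$. In the same way, $W$ meets a turning $Q$ only at $t$. So $W$ separates $P$ from $Q$ over its own $x$-range. Beyond $t$, the connector $P$ is lower than $t$, while the bridge and $Q$ are higher. Parts belonging to different rows are separated by height. The path lies in the convex hull and has no rim vertices except $B$ and $T$, so it meets the rim only there.

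Every center of a row, outside the cap, is a vertex of the skeleton or is touched by a connector. By Lemma~\ref{lem:simple}, it remains to show that all contacts are proper. Rim edges make none.

Let an edge $e$ of the path have a contact with $v$, with perpendicular $\sigma$ and foot $f$. The contact is proper if $\sigma$ meets the skeleton only at $f$, except possibly at $v$ itself, and in that case leaves $v$ into the region of the color of $v$. The rim causes no trouble, since $\sigma$ lies in the convex hull.

Split the path into maximal $x$-monotone subpaths, called \emph{runs}. The edge directions of a run heading right lie in $[-30^\circ,90^\circ]$, and symmetrically for a run heading left. By Lemma~\ref{lem:cone}, $\sigma$ meets the run of $e$ only at $f$. Different runs come within distance $2$ of each other only at a row where $P$ or $Q$ turns. Fix such a row, and call the run containing $W$ the \emph{middle run}. We word the argument for a rightward row. For a leftward row only Cases~1 and~4 arise, in mirror image.

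\emph{Case 1: $e$ is on the middle run, and $\sigma$ meets a turning $P$.}
Prolong the middle run vertically downward from $s$. By Lemma~\ref{lem:cone}, $\sigma$ does not cross the prolonged run, so $v$ is to the right of $s$. The foot $f$ is in or above the strip, so $v$ is at most $2$ below it. Thus $f$ and $v$ both lie in $C_P$. So $\sigma$ meets $P$ only at $v$, and leaves it on the upper side, which is the side of its color.

\emph{Case 2: $e$ is on the middle run, and $\sigma$ meets a turning $Q$.}
Prolonging the run vertically upward from $z$ shows that $v$ is to the left of $z$. If $e$ is not on the bridge, $v$ is at most $2$ above the strip. If $e$ is on the bridge, its lower obstacles lie in or below the strip. The highest point of its upper track is an end or the top of an arc, so this track stays below $c$. Either way $v$ is below $c$. Hence $f$ and $v$ lie in $C_Q$, and we conclude as in Case~1.

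\emph{Case 3: $e$ is on a turning $Q$, and $\sigma$ meets $P$, $W$, or the bridge.}
These pieces lie in $C_Q$ wherever they are as high as $t$. So $v$ is on the lower side of $e$, which is its red side, and $\sigma$ leaves $v$ upward and to the right. If $v$ is in the rim or the cap, it is red and we are done.

If $v$ is above the strip, so is $\sigma$. Both ends of $\sigma$ lie in the convex region above the bridge, if there is a bridge. So $\sigma$ can meet these pieces only at $v$, as a red vertex of the bridge. Otherwise $v$ is free and $z=t$. Then $W$ passes weakly below $v$. By Lemma~\ref{lem:exit}(b), $W$ and $P$ are no higher than $v$ to the right of $v$. So $\sigma$ can meet them only at $v$, as a red vertex of $W$.

\emph{Case 4: $e$ is on a turning $P$, and $\sigma$ meets $W$, the bridge, or $Q$.}
These pieces lie in $C_P$. So $v$ is on the upper side of $e$, and $\sigma$ leaves $v$ downward and to the left. It can meet these pieces only if $v$ is in or above the strip. By Lemma~\ref{lem:entry}(b), $v$ then belongs to the row and is lower than $s$.

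Suppose $v$ is in the rim or the cap. For a rightward row this contradicts \eqref{eq:rim} or \eqref{eq:lower}, since $v$ is to the right of $s$. For a leftward row, the upper side of $P$ is red, and the contact is proper. Otherwise $v$ is free, and $W$ either passes weakly above it or ends before it. By Lemma~\ref{lem:entry}(b), the three pieces are at least as high as $v$ to the left of $v$. So $\sigma$ can meet them only at $v$, as a vertex of $W$ colored for the lower side. It leaves $v$ on that side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
We may assume that the cap is nonempty. Since every center is in a row, $L$, $h^-$, and $h^+$ belong to the special row, and $x_{h^+}>x_{h^-}+\sqrt3$. In the skeleton just constructed, replace the lower rim from $L$ to $h^-$ by the $x$-monotone path through its vertices and all centers of the cap. The skeleton stays simple, and only centers of the cap can change color.

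An obstacle of a new edge belongs to the special row. It lies in the $x$-range of the edge, because the slopes in a row are below $30^\circ$. Unless it is an end of the edge, it is therefore on the upper rim. So the new edges make only proper contacts.

It remains to show that the path has no contact with a center $v$ of the cap. Put $h^-$ at the origin, so that the path lies in $x\ge0$ and $x_v<-\sqrt3$. A contact would force $x_v>-2$ and $|y_v|<1.2$, so its foot would have $x<0.3$ and $|y|<3.2$.

Every vertex of the path with $y>-6$ has $x>\sqrt3$, except for $B$ if $B=h^-$. So the edge containing the foot has one end $u$ that is $h^-$ or has $y<-6$. Its other end is in the special row or higher. The edge passes weakly below a center $q$ of the special row with $x_q>\sqrt3$, namely its other end or $h^+$.

If $u=h^-$, the edge rises at less than $30^\circ$, and $v$ does not project onto it. Otherwise both $u$ and $q$ satisfy $7x\ge\sqrt3\,(y+6)$. So the points of the edge with $x<0.3$ have $y<-4$, a contradiction.
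\end{proof}

\section{Arbitrary and Separated Configurations}\label{sec:general}

\begin{theorem}\label{thm:eight}
For every set of $n$ disjoint unit disks there are eight belts that together touch every disk. In particular, some belt touches at least $n/8$ disks.
\end{theorem}

\begin{proof}
By Blaschke's theorem~\cite{YB}, the width of a planar convex set is at most three times its inradius. If the convex hull of the centers has inradius less than $4$, its width is less than $12<7\sqrt3$. Then seven applications of Theorem~\ref{thm:strip} suffice.

Otherwise the hull contains a disk of radius $4$ tangent to one of its edges $E$. Place the point of tangency at the origin, with $E$ vertical and the hull to its right. Points of the rim with $|y|\le2.5$ then have $x\le4-\sqrt{9.75}<0.9$. Move the picture slightly, so that no two centers share a coordinate and none has integer height.

For $j=0,\dots,6$, the nonempty sets of centers in the strips $j+7k<y<j+7k+1$, $k\in\mathbb Z$, form a stack. These seven stacks contain all the centers, and Proposition~\ref{prop:rows} gives a belt for each.

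The points within distance $2$ of the strip of a special row form a band of height at most $5$. So the top of this band is at most $2.5$ above the origin, or its bottom is at most $2.5$ below it. Accordingly $h^+$ or $h^-$ lies on $E$ or has $|y|\le2.5$, and so has $x<1$. All seven caps therefore lie in one vertical strip of width less than $\sqrt3$. Theorem~\ref{thm:strip} provides an eighth belt that touches them.
\end{proof}

For the last result we use a theorem of Alon, Katchalski, and Pulleyblank~\cite{AKP}. There is a constant $C_0$ such that, for any $n\ge2$ disjoint congruent disks, there is a direction in which every line meets at most $C_0\sqrt{n\log n}$ of them.

\begin{theorem}\label{thm:separated}
Let $n\ge2$ unit disks have centers pairwise at least $K>8$ apart.
\begin{enumerate}[(a)]
\item Some belt touches at least $nK/(K+12)$ of the disks.
\item If $K>12$, two belts together touch all of the disks.
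\item If $K\ge12\,C_0\sqrt{n\log n}$, there is a conveyor belt.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that the centers are not collinear. Rotate them so that no two share a coordinate and an edge of the convex hull is almost vertical and on the left. Take open horizontal strips of height $K/2$, separated by gaps of height $6$. The centers in these strips form a stack.

The next center after $L$ along the almost vertical edge differs from $L$ in height by more than $K/2+4$. So if there is a special row, then $h^+=L$ or $h^-=L$, and the cap is empty. By Proposition~\ref{prop:rows}, one belt touches all the disks centered in the strips.

After a uniformly random vertical shift, each center lies in a strip with probability $K/(K+12)$. This proves (a). If $K>12$, two shifts differing by half a period cover the plane, which proves (b).

For (c), put $m=\lfloor C_0\sqrt{n\log n}\rfloor$. Apply the theorem of~\cite{AKP} to the disks of radius $K/3$ about the centers, and make the resulting direction horizontal. Then every horizontal strip of height $K/2$ contains at most $m$ centers. Sort the centers by height, and break the list wherever consecutive heights differ by more than $6$. No group has more than $m$ members, since $m+1$ consecutive ones would span a height of at most $6m\le K/2$. So every group has height less than $K/2$, and the groups form a stack. Theorem~\ref{thm:rows} applies.
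\end{proof}

\section{Future Work}

Abellanas' question asks whether the number eight in Theorem~\ref{thm:eight} can be replaced by one. The following questions may be easier.
\begin{enumerate}
\item Does Theorem~\ref{thm:separated}(c) hold for a constant $K$? Our method needs empty gaps between the rows. It loses disks wherever a long, nearly horizontal chain of disks crosses a gap.
\item Do two belts always suffice? This is what one would get from rows of height $2$ separated by gaps of height $2$.
\item Is there a conveyor belt whenever the centers lie in a strip of width $4$? Theorem~\ref{thm:strip} gives one for width $\sqrt3$.
\end{enumerate}

\end{document}
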